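# Decidable theories and finitely axiomatizable complete theories have the same validities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirschfeldt, Towsner and Weinstein proved that the set $\mathsf V_{\rm dec}$ of schemata valid in all decidable theories is $\Pi_3$-complete. They left open Vaught's problem of classifying the set $\mathsf V_{\rm fa}$ of schemata valid in all finitely axiomatizable complete theories. We prove that $\mathsf V_{\rm fa}=\mathsf V_{\rm dec}$, so $\mathsf V_{\rm fa}$ is $\Pi_3$-complete. We also address their question about the schemata valid in all $\mathbf d$-computable complete theories. As $\mathbf d$ varies, the Turing degrees of these sets are exactly $\mathbf 0'$ and the degrees $\geq\mathbf 0'''$.

## 1. Introduction

A *schema* is a relational first-order sentence without identity. Theories are consistent, deductively closed, and formulated in effective languages. Following [HTW], $\mathsf V(T)$ is the set of schemata all of whose substitution instances in the language of $T$ belong to $T$, and $\mathsf V$ is the set of logically valid schemata. Put

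$$
\mathsf V_{\rm dec}=\bigcap_{T\text{ decidable}}\mathsf V(T),\qquad
\mathsf V_{\rm fa}=\bigcap_{\substack{T\text{ complete,}\\ \text{finitely axiomatizable}}}\mathsf V(T),\qquad
\mathsf V_{\mathbf d}=\bigcap_{\substack{T\text{ complete,}\\ \mathbf d\text{-computable}}}\mathsf V(T).
$$

Complete axiomatizable theories are decidable, so $\mathsf V_{\rm dec}\subseteq\mathsf V_{\mathbf 0}\subseteq\mathsf V_{\rm fa}$. Hardness and completeness of sets always refer to many-one reducibility.

### Previous results

Szmielew and Tarski [ST] introduced $\mathsf V_{\rm fa}$. Vaught [V] asked for the arithmetical classification of both $\mathsf V_{\rm dec}$ and $\mathsf V_{\rm fa}$. To my knowledge, the best previous results are the following.

* $\mathsf V_{\rm dec}$ is $\Pi_3$-complete [HTW]. Earlier, Cobham [C] showed that it is $\Pi_3$, and Hanf [H1] that it is not $\Pi_1$.
* $\mathsf V_{\rm fa}$ is $\Pi_3$ [V]. Its exact classification is stated as open in [HTW, §4].
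* $\mathsf V_{\mathbf d}=\mathsf V$ if $\mathbf d$ is a PA degree [HTW, §5]. The authors ask about degrees that are neither computable nor PA.

### New results

**Theorem 1.** *For every decidable theory $T$ there is a complete finitely axiomatizable theory $F$ with $\mathsf V(F)\subseteq \mathsf V(T)$. Consequently*
$$\mathsf V_{\rm fa}=\mathsf V_{\rm dec},$$
*and $\mathsf V_{\rm fa}$ is $\Pi_3$-complete.*

**Theorem 2.**

1. *For every degree $\mathbf d$ that is not PA, $\mathsf V_{\mathbf d}$ is $\Pi_3$-hard. Hence $\mathsf V_{\mathbf d}=\mathsf V$ if and only if $\mathbf d$ is PA.*
2. *If $\mathbf d\le\mathbf 0'$ is not PA, then $\mathsf V_{\mathbf d}$ is $\Pi_3(\mathbf d)$-complete.*
3. *For every set $X$, some $\mathsf V_{\mathbf d}$ is $\Pi_3(X)$-complete. The Turing degrees of the sets $\mathsf V_{\mathbf d}$ are exactly $\mathbf 0'$ and the degrees $\geq\mathbf 0'''$.*
4. *$\mathsf V_{\mathbf d}=\mathsf V_{\rm dec}$ if and only if $\mathbf d$ is low for isomorphism.*

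The $\Pi_3$-completeness theorem of [HTW] is the case $\mathbf d=\mathbf 0$ of part 2. Both theorems use the following tool.

**Theorem 3.** *From an index of a c.e. set $T$ of sentences in an effective language $L$, one can compute a sentence $F$ in a finite relational language with identity, together with a computable list of formulas that define an $L$-structure $M(N)$ on a subset of each model $N$ of $F$, such that:*

* (i) *the structures $M(N)$ are exactly the models of $T$;*
* (ii) *if $N,N'\models F$ and $M(N)\equiv M(N')$, then $N\equiv N'$.*

Theorem 3 belongs to the line of work of Kleene [K], Craig and Vaught [CV], Hanf [H1, H2] and Peretyat'kin [P]. Peretyat'kin's universal construction also uses interpretations, and it preserves many further properties, so I claim no priority for the statement of Theorem 3. Sections 2–4 give a direct, self-contained proof of the form needed here. The method of coding computations in grids and comparing models through their local patterns goes back to [H1].

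**Convention.** We take theories to have identity, although schemata do not. This loses nothing. If $T$ has no identity, pull back the definable relations of each model $M$ to $M\times\omega$, and let $T'$ be the theory with identity of the resulting structures. Splitting each quantifier into the cases "equal to an earlier variable" and "different from all earlier variables" translates sentences back into the language of $T$. Thus $T'\le_{\rm T}T$, $T'$ is complete if $T$ is, and $\mathsf V(T')\subseteq\mathsf V(T)$.

## 2. The sentence $F$

In Sections 2 and 3, $L$ is finite and relational.

A model of $F$ will consist of an $L$-structure and a branching family of computations that check the axioms of $T$ in it. Compactness produces infinite configurations, and for (ii) we must control them. We arrange that a false axiom causes a contradiction only through a signal travelling from the left end of a configuration to its right end. An infinite configuration has at most one end. Every finite piece of it can therefore be reproduced in a harmless finite configuration, and $F$ forces these finite configurations to exist.

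We use finite disjoint unions of finite powers of an $L$-structure $M$. An element of such a set consists of a tag from a finite set and finitely many *entries* from $M$. A function into such a set can be represented by finitely many relation symbols. "Definable" means definable without parameters, uniformly in $M$.

### 2.1 A game

Using prenex forms, dummy quantifiers and tautologies, axiomatize $T$ by a computable sequence
$$\theta_n=\exists x_1\forall x_2\exists x_3\cdots Qx_n\ \psi_n(x_1,\dots,x_n)\qquad(n\ge2),$$
with $\psi_n$ quantifier-free.

Let $I=M\sqcup\{\bot\}$. Two players alternately choose $e_1,\dots,e_n\in I$. If $\bot$ is played, the last player to play it loses. Otherwise the first player wins exactly when $M\models\psi_n(\bar e)$.

For $\bar e\in I^s$ with $s\le n$, let $\operatorname{val}_n(\bar e)$ be $1$ if the player whose turn it is has a winning strategy, and $0$ otherwise. For $s=n$, this means the player who did not make the last move. Each $\operatorname{val}_n$ is definable, and on $I^n$ it has a quantifier-free definition computable from $n$. A player who plays $\bot$ loses against an opponent who never plays it afterwards. Hence:

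* **(G1)** For $|\bar e|<n$, $\operatorname{val}_n(\bar e)=1$ iff $\operatorname{val}_n(\bar e e)=0$ for some $e\in I$.
* **(G2)** For $|\bar e|<n$, $\operatorname{val}_n(\bar e\bot)=1$.
* **(G3)** $\operatorname{val}_n(\varnothing)=1$ iff $M\models\theta_n$.

### 2.2 An automaton

We use an alphabet $\Gamma\supseteq I\sqcup\{\square\}$, which is a finite disjoint union of powers of $M$, and definable maps
$$f:(\Gamma\cup\{\#\})^3\to\Gamma,\qquad \operatorname{out}:\Gamma\to\{\mathrm{play},\mathrm{wait},0,1\}.$$
A *step with input* $e\in I$ changes $\gamma_1\cdots\gamma_m$ into $\gamma'_1\cdots\gamma'_m e$, where $\gamma'_i=f(\gamma_{i-1},\gamma_i,\gamma_{i+1})$ and $\gamma_0=\gamma_{m+1}=\#$.

**Lemma 4.** *One can effectively choose $\Gamma,f,\operatorname{out}$ with the following property. Start at time $0$ from $\square^n$, where $n\geq2$, and use any inputs $e_1,e_2,\dots$. Let $o_s$ be the output of the first symbol at time $s$. Then:*

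* **(M1)** *$o_s=\mathrm{play}$ iff $s<n$.*
* **(M2)** *Some $o_s$ lies in $\{0,1\}$, and every such $o_s$ equals $\operatorname{val}_n(e_1\dots e_n)$.*

*Proof.* Each appended cell stores its input permanently. In the first step, the unique $\square$ with right neighbour $\#$ receives a token. The token moves left one cell per step and reaches cell 1 at time $n$. Cell 1 then changes its output from play to wait. At this time $e_1,\dots,e_n$ occupy cells $n+1,\dots,2n$.

The token now becomes the head of a Turing machine, simulated on a separate track in the usual way. The head carries a fixed number of registers for elements of $I$, at least two and at least the largest arity in $L$. It can copy a scanned input into a register and test atomic formulas on its registers. These operations are definable.

The machine counts the original cells to find $n$, computes the quantifier-free definition of $\operatorname{val}_n$ on $I^n$, and evaluates it at $e_1,\dots,e_n$ one atomic formula at a time. It then makes the result the permanent output of cell 1. It never runs out of tape, since the word grows at every step. ∎

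### 2.3 Successor rules

A *letter* is a tuple
$$(\gamma,v,a,b)\in\Gamma\times\{0,1,*\}\times\{0,1\}\times\{0,1\}.$$
The component $v$ records a game value at the left end, $a$ is an *alarm*, and $b=1$ marks an active right end. Define three sets of letters:
$$\Lambda_1=\{(\square,1,0,1)\},\qquad \Lambda_2=\{b=0\},\qquad \Lambda_3=\{v=*,\ a=0\}.$$

A *configuration* consists of a *phase* in $\{1,2,3,\mathrm{run}\}$ and a word $(\gamma_i,v_i,a_i,b_i)_{i\in J}$. Here $J$ is a nonempty, possibly infinite, interval of $\mathbb Z$. Its *successors* are indexed by $J^+$, which is $J\cup\{\max J+1\}$ if $J$ has a maximum and is $J$ otherwise.

In phase $h\in\{1,2,3\}$, a successor has phase $h$ or run. The old letters are unchanged. The new letter, if there is one, is any member of $\Lambda_h$.

In phase run, a successor has phase run and satisfies the following rules. Outside $J$, read $\gamma_i=\#$ and $a_i=0$.

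* **(R1)** For $i\in J$: $\gamma'_i=f(\gamma_{i-1},\gamma_i,\gamma_{i+1})$ and $b'_i=0$.
* **(R2)** If $m=\max J$ exists, then $b'_{m+1}=b_m$. The *input* $\gamma'_{m+1}$ is any element of $I$ if $b_m=1$, and is $\bot$ otherwise.
* **(R3)** For $i\in J^+$ other than its minimum: $v'_i=*$ and $a'_i=a_{i-2}$.
* **(R4)** If $\ell=\min J$ exists, put $o=\operatorname{out}(\gamma_\ell)$. Then $a'_\ell=1$ iff $\{v_\ell,o\}=\{0,1\}$. If $o=\mathrm{play}$ and $v_\ell=0$, then $v'_\ell=1$. If $o=\mathrm{play}$ and $v_\ell=1$, then $v'_\ell$ is either of $0,1$. In all other cases $v'_\ell=v_\ell$.

These rules are definable. They are also *local*: the possibilities at position $i$ depend only on the phase and on positions $i-2,\dots,i+1$, including which of these are occupied. A choice of letter arises only at an end.

### 2.4 The axioms

The universe is partitioned into three nonempty sorts: an $L$-structure $M$, a discrete linear order $Z$ without endpoints, and a set $C$ of *cells*. Every symbol is confined to its intended sorts.

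Each cell has a *label*, consisting of a phase, a letter, and two coordinates $x,t\in Z$. On $C$ there are a partial injection $r$ (right neighbour), a partial function $p$ (parent), and a binary relation $<$. Functions are represented by their graphs. A cell is *first* if it is outside the range of $r$, *last* if it is outside the domain of $r$, and a *root* if it is both.

The sentence $F$ asserts all this and the following.

* **(A1)** $p(d)$ is defined iff $d$ is not last. For such $d$: $p(d)$ is first iff $d$ is first; $p(d)$ is last iff $r(d)$ is last; and $p(r(d))=r(p(d))$ if $r(d)$ is not last.
* **(A2)** The map $r$ preserves the phase and $t$, and increases $x$ by one. The map $p$ preserves $x$ and decreases $t$ by one.
* **(A3)** The relation $<$ is a disjoint union of nonempty dense linear orders without endpoints, one on the set of roots and one on each fibre $p^{-1}(c)$, $c\in C$. If $c$ is not last, $r$ restricts to an order isomorphism $p^{-1}(c)\to p^{-1}(r(c))$.
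* **(A4)** Cells of phase $h\in\{1,2,3\}$ have letters in $\Lambda_h$. No root has phase run. Every label meeting these restrictions occurs densely among the roots.
* **(A5)** The *local data* of $d\in p^{-1}(c)$ are its phase and letter, together with the letter of $r(d)$ if $c$ is last. The local data occurring in $p^{-1}(c)$ are exactly those that the successor rules permit at $c$, and each occurs densely.
* **(A6)** No cell has $a=b=1$.

By locality and definability, (A5) is a single first-order sentence. Thus $F$ is a sentence, computable from an index for $T$. For $N\models F$, let $M(N)$ be its sort $M$.

A *row* is a connected component of the graph of $r$. By (A2), it can be indexed by an interval of $\mathbb Z$, and so it carries a configuration. By (A1) and (A2), $p$ maps the non-last cells of a non-root row bijectively onto another row, its *parent*. A finite row descends from a root. An infinite row has infinitely many ancestors, all infinite and with ends on the same sides as itself.

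For any cell $c$ of a row $\tau$, the children of $\tau$ correspond bijectively to $p^{-1}(c)$. By (A3), the resulting order on the children does not depend on $c$. By (A5), every child carries a successor of the configuration of $\tau$.

We will use the following fact twice.

> **(★)** A row of phase run whose last cell has $b=1$ contains no alarm.

Indeed, all its descendants have $b=1$ at the last cell. An alarm moves two positions per step and the right end moves one. So an alarm would reach the last cell of some descendant, contradicting (A6).

## 3. Proof of Theorem 3 for finite relational languages

### 3.1 The models of $F$

Call a row *genuine* if it has phase run and descends from a root of phase 1. The earliest row of phase run in its ancestry has word $(\square,1,0,1)^n$ for some $n\ge2$. The row is reached from there by some inputs $e_1,\dots,e_s$. Its *value* is the $v$-component of its first cell, which is $0$ or $1$.

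**Lemma 5.** *In any model of $F$, such a genuine row has value $\operatorname{val}_n(e_1\dots e_{\min(s,n)})$. Moreover $M\models T$.*

*Proof.* Suppose $s\ge n$, and choose an infinite branch through the row. By (M1) and (R4), the value is constant along the branch from time $n$ on. If it differed from $\operatorname{val}_n(e_1\dots e_n)$, then (M2) and (R4) would raise an alarm, contradicting (★).

For $s<n$, use downward induction. If the value is 1, then by (A5) some child has value 0, so $\operatorname{val}_n(\bar e)=1$ by (G1). If the value is 0, all children have value 1. Every input occurs in some child, by (A5) at the last cell, so $\operatorname{val}_n(\bar e)=0$.

Finally, (A4) and (A5) give a genuine row with $s=0$ for every $n\ge2$. Its value is 1, so $M\models\theta_n$ by (G3). ∎

**Lemma 6.** *Every model $M$ of $T$ is $M(N)$ for some $N\models F$.*

*Proof.* For every nonempty set of colours, there is a dense linear order without endpoints in which each colour is dense. Use such orders to build a forest of finite rows, with $Z=\mathbb Z$ and roots as in (A4). Give each non-genuine row densely many children with each successor configuration. Give each genuine row densely many children for each input, with the value prescribed by the formula in Lemma 5.

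By (G3), that formula agrees with the initial value 1. By (G1) and (M1), the prescribed children are successors. By (G1) and (G2), both values occur whenever (R4) allows a choice. Hence (A1)–(A5) hold.

Below a root of phase 1 no alarm is raised, by (M1) and (M2). Below a root of phase 2, always $b=0$. Below a root of phase 3, always $v=*$, so no alarm is raised. Thus (A6) holds. ∎

This proves (i).

### 3.2 Copying the history of an infinite row

Let $N,N'\models F$, with sorts $M,Z,C$ and $M',Z',C'$, and suppose $M\equiv M'$. Also $Z\equiv Z'$, since the theory of discrete orders without endpoints is complete.

A *base map* is the union of a partial elementary map $M\to M'$ and a partial elementary map $Z\to Z'$. It *covers* a label if its domain contains the entries and coordinates of that label. A base map acts on the labels it covers, and it respects the successor rules.

**Lemma 7.** *Let $\sigma$ be an infinite row of $N$ whose ancestors all have the same phase as $\sigma$. Let $H$ be the union of $\sigma$ and its ancestors, and let $g$ be a base map covering the labels in $H$. For any finite $K\subseteq H$ and finite $Y\subseteq C'$, there is a map $K\to C'\setminus Y$ that*

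* *transforms labels by $g$;*
* *preserves the truth values of "first" and "last";*
* *preserves all $r$-edges and $p$-edges within $K$.*

*Proof.* Put $\sigma_0=\sigma$, and let $\sigma_{j-1}$ be the parent of $\sigma_j$. Index the cells by integers so that $r$ adds one and $p$ preserves position. We may assume that every $\sigma_j$ occupies $\mathbb Z$, or every $\sigma_j$ occupies $[0,\infty)$, or every $\sigma_j$ occupies $(-\infty,j]$.

Choose $k\geq1$ so that $K$ lies in rows $\sigma_{-k},\dots,\sigma_0$ and positions $[-k,k]$. Let $w$ be the part of the word of $\sigma_{-k}$ in positions $[-4k,4k]$. It has length at least two.

*All letters of $w$ lie in a single $\Lambda_h$.* If the phase is $h\in\{1,2,3\}$, this is (A4). Suppose the phase is run. The parent of $\sigma_{-k}$ also has phase run, so only a last cell of $\sigma_{-k}$ can have $b=1$, and only a first cell can have $v\ne*$. If no cell has $b=1$, take $h=2$. Otherwise $\sigma_{-k}$ has a last cell with $b=1$. Being infinite, it then has no first cell, and by (★) it has no alarm. So we can take $h=3$.

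By (A4) and (A5), $N'$ has a finite row $\tau_0$ with word $g(w)$ and the same phase as $\sigma$. To obtain it, start at a root of phase $h$ and append letters one at a time, switching to run at the last step if required. Choose the coordinates of the root so that the coordinates of $\tau_0$ are the $g$-images of those of the cells carrying $w$. Infinitely many roots have the required label, so we can choose one whose tree of descendants avoids $Y$. Index $\tau_0$ by the positions of $w$.

We now choose successive children $\tau_1,\dots,\tau_k$ of the same phase, so that $\tau_s$ agrees with the $g$-image of $\sigma_{s-k}$ on
$$[-4k+2s,\ 4k-2s],$$
including which positions are occupied. Suppose $\tau_s$ has been chosen. By locality, the possibilities at the positions of the next, smaller interval correspond under $g$. A choice of letter arises at no more than one of these positions, because $\sigma_{s+1-k}$ has at most one end. Axiom (A5) supplies a child of the required phase that makes the corresponding choice. The coordinates agree by (A2).

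All these intervals contain $[-k-1,k+1]$. Sending each cell of $K$ to the corresponding cell of the corresponding $\tau_s$ gives the required map. ∎

### 3.3 Back and forth

To prove (ii), pass to elementary extensions and assume that $N$ and $N'$ are $\aleph_1$-saturated.

Call a countable subset of a model *closed* if its cells form a union of rows closed under taking parents, and it contains the entries and coordinates of their labels. Call a map $g:A\to A'$ *good* if it is an isomorphism between closed subsets of $N$ and $N'$ whose restriction to $M\cup Z$ is a base map.

The empty map is good. By symmetry and the back-and-forth criterion, it suffices to extend a good map to any given element of $N$.

By saturation, we can add any countable subset of $M\cup Z$ to the domain. So suppose the given element is a cell. First extend $g$ to cover all labels in its row and in the ancestors of that row. We then use three kinds of extension.

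**Adding a root.** A root outside $A$ determines a cut in the countable set of roots in $A$. By (A4) and saturation, the corresponding cut in $N'$ contains a root with the corresponding label. Mapping the first root to the second gives a good map.

**Adding a child.** Let $\tau\subseteq A$ be a row, and let $\rho$ be a child of $\tau$ outside $A$ whose labels are covered. We claim that there is a cell $c\in\tau$ with the following property: any child of $g(\tau)$ whose local data over $g(c)$ are the $g$-image of those of $\rho$ over $c$ carries the $g$-image of the entire labelling of $\rho$.

Coordinates are forced by (A2), so only the choices in the successor rules matter.

* If $\tau$ has phase 1, 2 or 3, take its last cell if it has one, and any cell otherwise.
* If $\tau$ has phase run and is not genuine, a choice arises at no more than one end. Indeed, either $\tau$ is infinite, or it descends from a root of phase 2 and has $b=0$ throughout, or it descends from a root of phase 3 and has $v=*$ throughout. Take $c$ at the end where a choice arises, or anywhere if there is none.
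* If $\tau$ is genuine, then so is $g(\tau)$, with the same $n$ and corresponding inputs. Take $c$ to be the last cell. The local data fix the new input. Lemma 5 then fixes the new value, and $g$ preserves the definable function $\operatorname{val}_n$.

This proves the claim.

The row $\rho$ determines a cut among the countably many children of $\tau$ in $A$. By (A5) and saturation, the corresponding cut contains a child $\rho'$ of $g(\tau)$ with the required local data. Map $\rho$ onto $\rho'$ position by position. This preserves labels, $r$ and $p$, and it preserves $<$ by (A3). No cell of $A$ has its parent in $\rho$, and no cell of $A'$ has its parent in $\rho'$, since both sets are closed. The extension is therefore good.

**Adding an infinite history.** Let $\sigma$ and $H$ be as in Lemma 7, with $H\cap A=\varnothing$. Consider the following conditions on variables $(y_c)_{c\in H}$:

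* the label of $y_c$ is the $g$-image of the label of $c$;
* $y_c$ is first exactly when $c$ is, and last exactly when $c$ is;
* the $r$-edges and $p$-edges of $H$ hold between the corresponding variables;
* $y_c\ne z$ for every $z\in A'$.

These conditions involve countably many variables and parameters, and they are finitely satisfiable by Lemma 7. By saturation they are realized in $N'$.

The map $c\mapsto y_c$ is injective, because distinct cells of $H$ have distinct coordinate pairs. It maps rows onto rows and parents onto parents. Let $H'$ be its image. Neither $H$ nor $H'$ contains a root, and non-root cells related by $<$ have the same parent and the same coordinates. So there are no $<$-relations within $H$, within $H'$, between $H$ and $A$, or between $H'$ and $A'$. By closure, there are also no $r$-edges or $p$-edges between $H$ and $A$, or between $H'$ and $A'$. The extension is good.

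Now let $\rho$ be the row of the given cell, and assume it is outside $A$. If some ancestor of $\rho$ lies in $A$, add finitely many children to reach $\rho$. If not, and $\rho$ is finite, first add its root.

In the remaining case, $\rho$ is infinite and has no ancestor in $A$. The phase changes at most once along a branch, so some ancestor $\sigma$ of $\rho$ satisfies the hypothesis of Lemma 7. Add its history, and then add finitely many children. This proves (ii). ∎

## 4. Proof of Theorem 3 for arbitrary effective languages

Replace functions by their graphs, add dummy arguments, and declare unused symbols empty. We may thus assume that $L=\{R_1,R_2,\dots\}$, with $R_n$ of arity $n$.

We define a c.e. set of axioms $T^\flat$ in a finite relational language. It has nonempty sorts $M$ and $D$, a partial injection on $D$ without cycles, and a labelling $D\to M\times\{0,1\}$. Call the components of the injection *chains*. A finite chain spells a word $(m_1,\epsilon_1)\cdots(m_n,\epsilon_n)$. Call such a word *marked* if $\epsilon_1=\epsilon_n=1$.

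Define $R_n(\bar m)$ to mean that some chain spells $(m_1,1)\cdots(m_n,1)$. The remaining axioms say:

* $T$ holds in the $L$-structure thus defined on $M$;
* no chain spells a marked word for which $R_n(\bar m)$ fails;
* every other nonempty finite word is spelled by infinitely many chains.

Every model of $T$ arises from a model of $T^\flat$, by taking infinitely many chains for each permitted word.

We claim that two models of $T^\flat$ with elementarily equivalent $L$-structures are elementarily equivalent. Assume both are $\aleph_1$-saturated. Use partial isomorphisms that are $L$-elementary on $M$ and whose domains are countable, consist of whole chains and elements of $M$, and contain the entries of the labels of their chains.

Elements of $M$ can be added by saturation. To add a chain, first add the entries of its labels. If the chain is finite, the corresponding word is spelled infinitely often in the other model. Saturation then gives a copy outside the current range.

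If the chain is infinite, take any finite segment. Extend its word by one letter with $\epsilon=0$ on each side on which the chain continues. The resulting word is unmarked, so its image is spelled infinitely often in the other model. By saturation, there is a copy of the entire chain, with the same ends, outside the current range. This proves the claim.

Applying the finite-language case to $T^\flat$ and composing the two definitions proves Theorem 3. ∎

## 5. Proof of Theorem 1

Let $T$ be decidable. It remains decidable when a new constant is added to the language. The usual effective completion procedure gives uniformly decidable completions $T_0,T_1,\dots$ in the enlarged language, such that every sentence consistent with $T$ belongs to some $T_i$. Repetitions are allowed. Choose $M_i\models T_i$, and let $c_i\in M_i$ interpret the constant.

Regard the $M_i$ as relational structures in disjoint languages. Let $M$ be their disjoint union, with a unary predicate for each summand. Then $\operatorname{Th}(M)$ is decidable. Indeed, a sentence mentions only finitely many summands, and the rest of the universe is an infinite set with no structure in the language of that sentence. The effective Feferman–Vaught reduction for finite disjoint unions [FV] reduces its truth to the truth of finitely many sentences in these parts.

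Apply Theorem 3 to $\operatorname{Th}(M)$. By (i) and (ii), the resulting sentence axiomatizes a complete theory $F$. Choose $N\models F$ with $M(N)=M$.

Suppose $\varphi\notin\mathsf V(T)$. Then some instance $\varphi(\psi_1,\dots,\psi_k)$ is false in some $M_i$. Let $\pi:N\to M_i$ be the identity on $M_i$ and send all other elements to $c_i$. This map is definable in $N$ without parameters. So are the inverse images under $\pi$ of the relations that the $\psi_j$ define in $M_i$.

By induction on formulas, pulling relations back along a surjection preserves the truth values of identity-free sentences. Hence an instance of $\varphi$ is false in $N$, and $\varphi\notin\mathsf V(F)$.

Thus $\mathsf V(F)\subseteq\mathsf V(T)$. It follows that $\mathsf V_{\rm fa}\subseteq\mathsf V_{\rm dec}$, and therefore
$$\mathsf V_{\rm fa}=\mathsf V_{\mathbf 0}=\mathsf V_{\rm dec}.$$
This set is $\Pi_3$-complete by [HTW], or independently by Theorem 2(2) with $\mathbf d=\mathbf 0$. ∎

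## 6. Proof of Theorem 2

Let $(P_e)$ be the standard enumeration of the $\Pi^0_1$ subclasses of $2^\omega$, and put
$$E_{\mathbf d}=\{e: P_e\text{ has no }\mathbf d\text{-computable member}\}.$$
This set is $\Pi_3(\mathbf d)$, since it is a $\Pi_2(\mathbf d)$ condition that a given oracle program computes a member of $P_e$.

**Lemma 8.** *The sets $\mathsf V_{\mathbf d}$ and $E_{\mathbf d}$ are many-one equivalent, by reductions that do not depend on $\mathbf d$.*

*Proof.* We follow the argument of [HTW, §4]. A schema $\varphi$ lies outside $\mathsf V_{\mathbf d}$ iff $\neg\varphi$ has a $\mathbf d$-computable completion in its own finite language with identity. For the forward direction, the formulas of a false instance define a model of $\neg\varphi$ whose theory is computable from the given complete theory. The reverse direction is immediate. The completions of $\neg\varphi$ form a $\Pi^0_1$ class, uniformly in $\varphi$. This reduces $\mathsf V_{\mathbf d}$ to $E_{\mathbf d}$.

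Conversely, take unary predicates $Q_0,Q_1,\dots$ and c.e. axioms saying that there is exactly one element and that its sequence of truth values lies in $P_e$. Let $F_e$ be the sentence given by Theorem 3. Every completion of $F_e$ computes a member of $P_e$. By (i) and (ii), every $X\in P_e$ determines a completion of $F_e$ with $X$-computable axioms, and this completion is $X$-computable.

Let $F_e^*$ be the schema obtained by replacing identity with a new binary symbol and asserting that this symbol is a congruence. Models of $F_e$ give models of $F_e^*$, and models of $F_e^*$ have definable quotients satisfying $F_e$. Hence $e\in E_{\mathbf d}$ iff $\neg F_e^*\in\mathsf V_{\mathbf d}$. ∎

The next lemma is a case of Simpson's Embedding Lemma [S]. We include a proof because we need uniformity.

**Lemma 9.** *From an index of a $\Sigma^0_3$ class $\mathcal S\subseteq2^\omega$, one can compute an index of a $\Pi^0_1$ class $P\subseteq 2^\omega$ such that a non-PA degree computes a member of $P$ iff it computes a member of $\mathcal S$.*

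*Proof.* Write $X\in\mathcal S\iff\exists k\,\forall m\,\exists n\ R(k,m,X{\upharpoonright}n)$, with $R$ computable. There is a computable tree $W\subseteq\omega^{<\omega}$ whose paths code the triples $(k,X,h)$ satisfying $\forall m\ R(k,m,X{\upharpoonright}h(m))$. A degree computes a path through $W$ iff it computes a member of $\mathcal S$.

Fix an infinite computable binary tree $U$ all of whose paths have PA degree. Consider the computable ternary tree of strings
$$\tau_0\,2\,\tau_1\,2\cdots2\,\tau_j\qquad\text{with all }\tau_i\in U\text{ and }(|\tau_0|,\dots,|\tau_{j-1}|)\in W.$$
A path with finitely many 2's has a tail that is a path through $U$, so it has PA degree. A path with infinitely many 2's computes a path through $W$. Conversely, every path through $W$ computes a path through this tree, since $U$ has strings of every length. Let $P$ be the class of paths, coded in binary. ∎

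**Lemma 10.** *Let $A$ have non-PA degree $\mathbf d$. Suppose that $A$ is the only $A$-computable member of some $\Sigma^0_3$ class $\mathcal R$. Then $\mathsf V_{\mathbf d}$ is $\Pi_3(\mathbf d)$-complete.*

*Proof.* Let $B=\{e:\Theta(A,e)\}$, where $\Theta$ is any $\Sigma^0_3$ formula. The classes
$$\mathcal S_e=\{X\in\mathcal R:\Theta(X,e)\}$$
are uniformly $\Sigma^0_3$, and $A$ computes a member of $\mathcal S_e$ iff $e\in B$. Lemmas 8 and 9 therefore reduce the complement of $B$ to $\mathsf V_{\mathbf d}$. Lemma 8 also gives the upper bound. ∎

We now prove the four parts of Theorem 2.

**Part 1.** For a $\Sigma_3$ set $B$, let $\mathcal S_e$ be $2^\omega$ if $e\in B$ and empty otherwise. These classes are uniformly $\Sigma^0_3$. Lemmas 8 and 9 reduce the complement of $B$ to $\mathsf V_{\mathbf d}$ for every non-PA degree $\mathbf d$. In particular, $\mathsf V_{\mathbf d}$ differs from the c.e. set $\mathsf V$. For PA degrees, equality is proved in [HTW, §5].

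**Part 2.** Let $A\in\mathbf d$ have a computable approximation $(A_t)$. Then
$$\{A\}=\{X:\forall n\,\forall s\,\exists t>s\ \ X(n)=A_t(n)\}$$
is a $\Pi^0_2$ class, and Lemma 10 applies.

**Part 3.** We use a $\varnothing'$-computable perfect tree whose paths are 1-generic and pairwise Turing incomparable. We recall the standard construction.

At stage $s$, split each current leaf. Extend each new leaf so that it meets the $s$th c.e. set of strings or has no extension in it. Then treat in turn each $e\le s$ and each ordered pair $(\sigma,\tau)$ of distinct leaves. If some extension of $\sigma$ makes $\Phi_e(|\tau|)$ converge, replace $\sigma$ by that extension, and extend $\tau$ by a bit different from the output. Otherwise $\Phi_e$ is partial on every path through $\sigma$. All these steps are computable in $\varnothing'$.

The class $\mathcal R$ of paths is $\Pi^0_1(\varnothing')$, hence $\Pi^0_2$. Given $X$, let $A\in\mathcal R$ be the path that follows $X'$ at the successive splittings. Then $A\oplus\varnothing'\equiv_{\rm T}X'$.

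A 1-generic set $A$ is not of PA degree and satisfies $A'\equiv_{\rm T}A\oplus\varnothing'$; see [DH, Chapter 2]. Thus $A'\equiv_{\rm T}X'$, and
$$\Pi_3(A)=\Pi_2(A')=\Pi_2(X')=\Pi_3(X).$$
By Lemma 10, $\mathsf V_{\deg A}$ is $\Pi_3(X)$-complete.

By Friedberg's jump inversion theorem, relativized and iterated, every degree $\ge\mathbf 0'''$ contains some $X'''$. So all these degrees occur as degrees of sets $\mathsf V_{\mathbf d}$. PA degrees give $\deg\mathsf V=\mathbf 0'$. Part 1 excludes every other degree.

**Part 4.** A degree $\mathbf d$ is *low for isomorphism* if any two computable structures that are $\mathbf d$-computably isomorphic are computably isomorphic. Franklin and Turetsky [FT] proved that this holds iff every $\Pi^0_1$ subclass of $2^\omega$ with a $\mathbf d$-computable member has a computable member. The latter condition says that $E_{\mathbf d}=E_{\mathbf 0}$. Since the reductions in Lemma 8 do not depend on the degree, it is equivalent to $\mathsf V_{\mathbf d}=\mathsf V_{\mathbf 0}=\mathsf V_{\rm dec}$. ∎

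Part 2 does not extend to all non-PA degrees. Every 2-generic degree is low for isomorphism [FS], so $\mathsf V_{\mathbf d}=\mathsf V_{\rm dec}$ for uncountably many $\mathbf d$. This one set can be $\Pi_3(\mathbf d)$-complete for only countably many of them.
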